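\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wr}{\mathcal{W}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\re}{\operatorname{Re}}
\title{Classification of non-singular KP solitons\\
on elliptic and finite-gap backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Real Wronskian solutions of the Kadomtsev--Petviashvili hierarchy are studied on a smooth finite-gap background of any genus, with real, complex or repeated spectral parameters. A necessary and sufficient condition for the absence of singularities is given in terms of one totally nonnegative Grassmannian for each real oval of the spectral curve. A solution that is non-singular at a single time is shown to be smooth and bounded at all times. The proof rests on a Hurwitz-type theorem for Wronskians of solutions of the heat equation. The unbounded line-solitons of the non-singular solutions are also determined.
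\end{abstract}

\section{Introduction}
The Kadomtsev--Petviashvili (KP) equation
\begin{equation}
(4u_t-12uu_x-u_{xxx})_x-3u_{yy}=0
\label{KP}
\end{equation}
has the smooth periodic solution $u=-\wp(x+\omega_2)$, where the half-periods of the Weierstrass function satisfy $\omega_1>0$, $\omega_2\in i\R_{>0}$. Li and Zhang \cite{LZ} placed solitons on the $\wp$-function by means of Wronskians of Lam\'e functions. Kakei \cite{Kakei} showed that these solutions arise from Darboux transformations and belong to the ordinary KP hierarchy. His real-valued solutions are
\begin{equation}
u=-\wp(x+\omega_2)+\partial_x^2\log\Wr(\varphi_1,\ldots,\varphi_N),
\qquad \varphi_i=\sum_{j=1}^M a_{ij}\Psi^{(0)}(k_j),
\label{KakeiSol}
\end{equation}
where $\Wr$ is the Wronskian in $x$, the $a_{ij}$ and $k_j$ are real, and
\begin{equation}
\Psi^{(0)}(k)=\frac{\hat\sigma(x+k)}{\hat\sigma(x)}
e^{-\zeta(k)x+\wp(k)y+\frac12\wp'(k)t},\qquad
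\hat\sigma(x)=e^{-\zeta(\omega_2)x}\frac{\sigma(x+\omega_2)}{\sigma(\omega_2)}.
\label{Psi0}
\end{equation}
That paper leaves open which of these solutions are non-singular, how their web-like patterns are classified, and what happens on other backgrounds.

Several \emph{sufficient} conditions for regularity are now known. Han, Huang, Li and Zhang \cite{HHLZ} showed that \eqref{KakeiSol} is non-singular if $-2\omega_1<k_1<\cdots<k_M<0$ and $A=(a_{ij})$ is totally nonnegative, and they described the dominant regions of the $xy$-plane. Nakayashiki \cite{Nak} had observed the corresponding positivity in any genus for real spectral points in a coordinate neighbourhood of the marked point. Further regular families are given in \cite{Ichikawa,ShiFeng}.

\emph{Necessary} conditions are harder to obtain, even on the zero background. There, Kodama and Williams \cite[Theorem 12.1]{KW} proved that regularity for $t\ll0$ forces total nonnegativity. Boiti, Pempinelli, Pogrebkov and Prinari analysed the two-soliton case at a fixed time \cite{BPPP1}, and left the general fixed-time problem open \cite[\S7]{BPPP2}.

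The aim of this paper is to solve the regularity problem at a fixed time, on a smooth real finite-gap background of any genus $g\geq0$. We allow any real finite-dimensional space of eigenfunctions built from values and spectral derivatives of the Baker--Akhiezer function, at arbitrary points of the spectral curve. Theorem \ref{thm:main} says that the following are equivalent.
\begin{itemize}
\item The solution is non-singular in the $xy$-plane at one time.
\item It is smooth and bounded for all real times of the hierarchy.
\item Apart from eigenfunctions that only translate the background, the spectral points are real and simple. The space splits into $g+1$ totally nonnegative blocks, one for each real oval, and the blocks on the $g$ finite ovals have even dimension.
\end{itemize}
To our knowledge this is new already for $g=0$. In that case it shows that a point outside the totally nonnegative Grassmannian gives a solution that is singular at \emph{every} time. The new tool is Theorem \ref{thm:Hurwitz}: a zero of a Wronskian of real solutions of a heat equation cannot be removed by a small perturbation. No genericity assumption is needed. In Section \ref{sec:web} we extend the classification of unbounded line-solitons by Chakravarty and Kodama \cite{CK} to all these solutions. We do not classify the bounded part of the web.

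We remark that solitons on a finite-gap background correspond to singular spectral curves \cite{Kodama,Nak,PZ}. Theorem \ref{thm:main} is thus a counterpart, for such curves, of the criterion of Dubrovin and Natanzon \cite{DN} for smooth curves. A different link between that criterion and total nonnegativity was found by Abenda and Grinevich \cite{AG}.

\section{Finite-gap backgrounds and Darboux transformations}
In this section we collect known facts and fix real normalizations. The times $\bm t=(t_1,t_2,t_3,\ldots)=(x,y,t,\ldots)$ are real, and finitely many of them are non-zero.

\subsection{Baker--Akhiezer function on an M-curve}
Let $X$ be a compact Riemann surface of genus $g$ with an antiholomorphic involution $\iota$ whose fixed set consists of $g+1$ ovals $X_0,\ldots,X_g$. Points of the ovals are called real. Fix $P_\infty\in X_0$ and a local parameter $z$ at $P_\infty$ with $z\circ\iota=\bar z$. We call $X_1,\ldots,X_g$ the finite ovals. The ovals cut $X$ into two spheres with holes, $X^+$ and $X^-$. As $a$-cycles we take the finite ovals. As $b$-cycles we take $b_a=\gamma_a-\iota\gamma_a$, where the $\gamma_a$ are disjoint arcs in $X^+$ from $X_0$ to $X_a$.

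Let $\alpha$ be the normalized Abel map based at $P_\infty$, with $d\alpha=\sum_{n\geq1}v_nz^{n-1}dz$. The vectors $v_n$ are real and the period matrix $B$ is purely imaginary. By Poisson summation,
\[
\theta(w)=\sum_{m\in\Z^g}e^{\pi i\,m\cdot Bm+2\pi i\,m\cdot w}>0\qquad(w\in\R^g).
\]
Let $\Omega_n=z^{-n}+O(z)$ be the Abelian integral with no other pole and with zero $a$-periods. Its differential is real along the ovals, and its $b$-periods are $-2\pi iv_n$.

\begin{thm}[Krichever \cite{Krichever}; cf.\ \cite{Nak}]
Put $v(\bm t)=\sum_nt_nv_n$ and $w=D+v(\bm t)$. For a suitable quadratic form $Q$, the function $\tau_D=e^{Q(\bm t)}\theta(w)$ is a $\tau$-function of the KP hierarchy. For every $P\neq P_\infty$,
\begin{equation}
\psi_D(\bm t;P)=\frac{\theta(w-\alpha(P))}{\theta(w)}\exp\sum_nt_n\Omega_n(P)
\end{equation}
is an eigenfunction of the corresponding Lax operator. In particular, $\psi_y=\psi_{xx}+2u_D\psi$ with $u_D=\partial_x^2\log\tau_D$.
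\end{thm}
We take $D\in\R^g$, so that $u_D$ is real and smooth. By \cite{DN}, all smooth real finite-gap solutions with a smooth spectral curve arise in this way. For $g=0$ we have $\theta=1$, and $z=\lambda^{-1}$ gives $\psi=\exp\sum_nt_n\lambda^n$.

To fix the branches, we integrate within the closure of $X^+$ for points of that closure, and along the mirror paths for points of $X^-$. We remove $P_\infty$ from $X_0$, and from each finite oval we remove one point that is not used as a spectral point. On each resulting arc we take a continuous branch of $\alpha$ and a real-analytic coordinate $s$, which orders the arc.

Let $P\in X_a$ with $a\geq1$, and let $\mathbf e_a$ be the $a$-th unit vector. Then $\alpha(P)-\overline{\alpha(P)}=B\mathbf e_a$ and $\Omega_n(P)-\overline{\Omega_n(P)}=-2\pi iv_{n,a}$. The quasi-periodicity of $\theta$ gives $\overline{\psi_D}=e^{2\pi i(\alpha_a(P)-B_{aa}/2-D_a)}\psi_D$. Near such a point we therefore put
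\[
\Psi_D=e^{\pi i(\alpha_a(P)-B_{aa}/2-D_a)}\psi_D,\qquad
\xi(\bm t;P)=\sum_nt_n\bigl(\Omega_n(P)+\pi iv_{n,a}\bigr).
\]
Near all other points we put $\Psi_D=\psi_D$ and $\xi=\sum_nt_n\Omega_n$. These germs are holomorphic in $P$ and are fixed by the conjugation $\bar f(P)=\overline{f(\iota P)}$. Moreover $\Psi_D$ is $2\Z^g$-periodic in $D$, and
\begin{equation}
\Psi_D(\bm t+\bm t';P)=e^{\xi(\bm t';P)}\Psi_{D+v(\bm t')}(\bm t;P).
\label{shift}
\end{equation}

\subsection{Real Darboux transformations}
As in Wilson \cite{Wilson}, we label eigenfunctions by functionals with finite support. For an effective divisor $\dd=\sum_Pm_PP$ on $X\setminus\{P_\infty\}$, let $E(\dd)$ be the complex span of the functionals $\partial^r|_P$ $(0\leq r<m_P)$ on holomorphic germs. At real points the derivative is taken with respect to $s$. Each $c\in E(\dd)$ gives an eigenfunction $\varphi_c=c(\Psi_D)$.

Let $\dd$ be $\iota$-invariant. Then $E(\dd)$ has the conjugation $\bar c(f)=\overline{c(\bar f)}$, and $\varphi_c$ is real when $\bar c=c$. The \emph{standard basis} of $E(\dd)$ is the following ordered real basis. First come the real and imaginary parts of the $\partial^r|_P$ with $P\in X^+$, in a fixed order. Then come the $\partial^r|_P$ with $P\in X_a$, ordered by $a$, then by $s(P)$, then by $r$.

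Let $V\subset E(\dd)$ be a \emph{real} subspace, that is, $\bar V=V$. For a real basis $c_1,\ldots,c_N$ of $V$ we put
\begin{equation}
W_{V,D}=\Wr(\varphi_{c_1},\ldots,\varphi_{c_N}),\qquad
u_{V,D}=u_D+\partial_x^2\log W_{V,D}.
\label{sol}
\end{equation}
The product $\tau_DW_{V,D}$ is a $\tau$-function of the KP hierarchy \cite[\S2.4]{Kakei}, so $u_{V,D}$ solves \eqref{KP}. We call $V$ \emph{totally nonnegative} if its non-zero Pl\"ucker coordinates in the standard basis all have the same sign.

\subsection{Wronskians attached to divisors}
The degenerate trisecant identity of Fay \cite[Chapter II]{Fay} can be written as
\[
\Wr\bigl(\psi_D(P'),\psi_D(P)\bigr)=\kappa(P,P')\,\psi_D(P')\,\psi_{D-\alpha(P')}(P).
\]
Here $\kappa$ is a quotient of prime forms and does not depend on $D$ or $\bm t$. Away from $P_\infty$ it is holomorphic, with a simple zero on $P=P'$ and no other zero. Induction on $N$ gives
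\begin{equation}
\Wr\bigl(\psi_D(P_1),\ldots,\psi_D(P_N)\bigr)
=\prod_{i<j}\kappa(P_j,P_i)\cdot
\frac{\theta\bigl(w-\sum_j\alpha(P_j)\bigr)}{\theta(w)}\,
e^{\sum_{j,n}t_n\Omega_n(P_j)}.
\label{Fay}
\end{equation}

\begin{lemma}
\label{lemma:sign}
Let $\ee$ be an $\iota$-invariant effective divisor with degree $n_a$ on $X_a$, and let $W_{\ee,D}$ be the Wronskian of the standard basis of $E(\ee)$.
\begin{enumerate}
\item[(1)] If $n_a$ is odd for some $a\geq1$, then $W_{\ee,D}(\bm0)=0$ for some $D\in\R^g$.
\item[(2)] If $n_1,\ldots,n_g$ are even, then
\begin{equation}
W_{\ee,D}=C_\ee\,\frac{\theta(w-\re\alpha(\ee))}{\theta(w)}
\exp\sum_{P\in\ee}\re\xi(\bm t;P),
\label{We}
\end{equation}
where points are counted with multiplicity. The constant $C_\ee$ is non-zero, and its sign depends only on $n_0,\ldots,n_g$ and on the non-real part of $\ee$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide \eqref{Fay} by the differences of the coordinates of the points that are to merge, and let them merge. Since the zero of $\kappa$ is simple, $W_{\ee,D}$ is a non-zero multiple of
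$\theta(w-\alpha(\ee))\,\theta(w)^{-1}\exp\sum_{P\in\ee}\sum_nt_n\Omega_n(P)$.
The modulus of the factor does not depend on $\bm t$ or $D$. Also $\alpha(\ee)=\re\alpha(\ee)+B\bm n/2$, where $\bm n=(n_1,\ldots,n_g)$.

If $n_a$ is odd, then $\theta$ vanishes at the odd half-period $(\mathbf e_a-B\bm n)/2$. This proves (1). If $\bm n$ is even, then $|\theta(w-\alpha(\ee))|$ is a positive constant times $\theta(w-\re\alpha(\ee))$. As $W_{\ee,D}$ is real and continuous, \eqref{We} follows.

To compare signs, let the real points move freely on their arcs. Divide the Wronskian by $\prod(s_j-s_i)$, taken over the pairs $i<j$ on a common oval. By \eqref{Fay}, the quotient extends to a real continuous function without zeros on a product of intervals, so it has constant sign. When the points are in weakly increasing order, it is a positive multiple of $W_{\ee,D}$.
\end{proof}

\begin{cor}
\label{cor:indep}
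If $c_1,\ldots,c_N\in E(\dd)$ are linearly independent, then $\Wr(\varphi_{c_1},\ldots,\varphi_{c_N})$ is not identically zero in $x$, for any $D$ and $t_2,t_3,\ldots$.
\end{cor}
\begin{proof}
Enlarge $\dd$ so that Lemma \ref{lemma:sign}(2) applies to it. Then $W_{\dd,D}$ has no zeros, so the $\varphi_{c_i}$ are linearly independent functions of $x$. They are analytic, and the assertion follows.
\end{proof}
Hence every zero of $W_{V,D}$ has finite order in $x$ and gives a double pole of $u_{V,D}$. The solution is non-singular exactly where $W_{V,D}\neq0$.

\section{Zeros of Wronskians associated with the heat equation}
In this section all functions are real and smooth in $(x,y)$. The \emph{order} of a zero means its order in $x$ with $y$ fixed. The \emph{parabolic boundary} of a rectangle consists of its bottom and its two vertical sides. We use four standard facts about the equation
\begin{equation}
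f_y=f_{xx}+qf.
\label{heat}
\end{equation}
\begin{enumerate}
\item[(H1)] If $\varphi_1,\ldots,\varphi_N,h$ solve \eqref{heat} and $W=\Wr(\varphi_1,\ldots,\varphi_N)\neq0$, then $\Wr(\varphi_1,\ldots,\varphi_N,h)/W$ solves \eqref{heat} with the potential $q+2(\log W)_{xx}$ \cite{MS}.
\item[(H2)] If a solution $f$ has no zeros, then $f^*=1/f$ satisfies $-f^*_y=f^*_{xx}+\{q+2(\log f)_{xx}\}f^*$. This is a direct calculation.
\item[(H3)] A solution on a closed rectangle that is positive on the parabolic boundary is positive everywhere. A nonnegative solution with an interior zero vanishes on the horizontal segment through it \cite[Chapter 3]{PW}.
\item[(H4)] If $q$ and the data at $y=y_0$ are smooth with compact support, the bounded solution is smooth on $\R\times[y_0,\infty)$. On a strip of bounded height, each of its $C^k$-norms is bounded in terms of finitely many $C^l$-norms of $q$ and of the data, and the solution depends continuously on $q$ and the data. This follows from Duhamel's formula and Gronwall's inequality.
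\end{enumerate}

\begin{thm}[Hurwitz-type theorem]
\label{thm:Hurwitz}
Let $\Phi_n=(\varphi_{1,n},\ldots,\varphi_{N,n})$ be a row of solutions of \eqref{heat} with potential $q_n$ on an open set $O\subset\R^2$. Suppose that $q_n\to q$ and $\Phi_n\to\Phi$ locally uniformly with all derivatives. If no $W_n=\Wr(\Phi_n)$ has a zero in $O$, then $W=\Wr(\Phi)$ has no zero of finite order in $O$.
\end{thm}
The heat equation is essential, as $\Wr(1,x^3+\varepsilon x)=3x^2+\varepsilon$ shows. The theorem also does not follow from a change of sign of $W$, since $\Wr(x^2+2y,\,x^3+6xy)=x^4+12y^2$.

\begin{proof}
Suppose that the theorem is false. Among all counterexamples, with any $N$, choose one with a zero of the least possible order $m\geq1$, and move this zero to the origin. Shrink $O$ to a rectangle on which $\partial_x^mW\neq0$. After passing to a subsequence and changing a sign, we may assume $W_n>0$.

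By minimality, every zero of $W$ in $O$ has order exactly $m$, so it satisfies $\partial_x^{m-1}W=0$. By the implicit function theorem, there is a rectangle $R=[-r,r]\times[-\delta,\delta]\subset O$ with $r<1/2$ in which all zeros of $W$ lie on a smooth graph $x=x_*(y)$, where $|x_*(y)|<r$. In particular $W>0$ on the vertical sides of $R$. Let $\rho(x)$ be a cut-off function that equals $1$ near $[-r,r]$ and is supported in the $x$-range of $O$. When we use (H4), we multiply the potentials by a fixed cut-off function that equals $1$ near $R$.

\medskip
\emph{Step 1: positive Wronskians of size $N+1$.}
Let $y_0\in[-\delta,0]$, and let $\chi(x)$ be either $1$ or $1+x-x_*(y_0)$. Then $\chi\geq1-2r>0$ on $[-r,r]$. Let $K_n(x,x')$ be the determinant with rows $\Phi_n(x'),\ldots,\Phi_n^{(N-2)}(x'),\Phi_n(x)$ at $y=y_0$. Let $h_n$ solve \eqref{heat} with potential $q_n$ and data
\[
h_n(x,y_0)=\rho(x)\int_0^xK_n(x,x')\chi(x')\,dx'.
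\]
By (H4), $h_n$ converges with all derivatives to a solution $h$. Put $F_n=\Wr(\Phi_n,h_n)$ and $F=\Wr(\Phi,h)$. Variation of constants gives
\begin{equation}
F_n(x,y_0)=W_n(x,y_0)^2\chi(x)\qquad(|x|\leq r).
\label{initial}
\end{equation}
The values $F_n(\pm r,y_0)$ have a positive lower bound, and $\partial_yF_n$ is bounded. Both bounds are uniform in $n$, $y_0$ and $\chi$. Hence there is $\eta\in(0,\delta/2)$, independent of $n$, $y_0$ and $\chi$, such that the $F_n$ have a positive lower bound on the vertical sides of
\[
R_0=[-r,r]\times[y_0,y_0+2\eta].
\]
By (H1) and (H3) applied to $F_n/W_n$, we have $F_n>0$ on $R_0$. From now on $-\eta<y_0<0$, so the origin is interior to $R_0$.

\medskip
\emph{Step 2: a consequence of minimality.}
Let $\tilde h_n\to\tilde h$ be any solutions, converging with all derivatives, such that $\tilde F_n=\Wr(\Phi_n,\tilde h_n)>0$ on $R_0$ for large $n$. We claim that $\tilde F=\Wr(\Phi,\tilde h)$ vanishes to order at least $m$ at each zero of $W$ interior to $R_0$.

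An order between $1$ and $m-1$ would contradict the minimality of $m$. Suppose that $\tilde F\neq0$ at such a zero. Apply (H2) to $\tilde F_n/W_n$ and let $n\to\infty$. Near the zero, $f^*=W/\tilde F$ is then a nonnegative solution of
\[
-f^*_y=f^*_{xx}+\{q+2(\log\tilde F)_{xx}\}f^*,
\]
and the potential is smooth. By (H3) with $y$ reversed, $W$ vanishes on a horizontal segment. This contradicts $\partial_x^mW\neq0$ and proves the claim.

There are now two cases. Either $W(\cdot,y_0)$ has no zero in $[-r,r]$ for a sequence of values $y_0\uparrow0$, or $W(x_*(y),y)=0$ on some interval $[y_0,0]$.

\medskip
\emph{Step 3: the first case.}
Since $W(\cdot,0)$ has finite order at $0$, the span of the entries of $\Phi(\cdot,0)$ has a basis with finite orders $n_1<\cdots<n_N$ at $0$, and $m=\sum_in_i-N(N-1)/2$. As $m>0$, some $j\in\{0,\ldots,N-1\}$ differs from all $n_i$. The same formula shows that $\Wr(\Phi(\cdot,0),x^j)$ has order $m+j-N<m$.

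Let $p_n\to p$ be the solutions with data $\rho(x)x^j$ at $y=y_0$. By (H4), $p(\cdot,0)\to\rho x^j$ with all derivatives as $y_0\uparrow0$. Fix $y_0$ in our sequence so close to $0$ that $\Wr(\Phi,p)$ has order less than $m$ at the origin.

By \eqref{initial} and the choice of $y_0$, the function $F$ is positive on the whole parabolic boundary of $R_0$. For a small fixed $\varepsilon>0$ and all large $n$, the Wronskian $\Wr(\Phi_n,h_n+\varepsilon p_n)$ is therefore positive there, and hence on $R_0$ by (H1) and (H3). By Step 2, both $F$ and $F+\varepsilon\Wr(\Phi,p)$ have order at least $m$ at the origin. This is a contradiction.

\medskip
\emph{Step 4: the second case.}
Put $\tilde x=x-x_*(y)$. On $S=[-r,r]\times[y_0,0]$, the function $W$ is $\tilde x^m$ times a smooth function without zeros. By Step 2 and continuity, $F$ vanishes to order at least $m$ along $\tilde x=0$ in $S$. By Taylor's formula, $f=F/W$ is smooth on $S$. Letting $n\to\infty$ in (H1), we obtain, in the coordinates $(\tilde x,y)$,
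\begin{equation}
f_y=f_{\tilde x\tilde x}-\frac{2m}{\tilde x^2}f+x_*'(y)f_{\tilde x}+bf
\qquad(\tilde x\neq0),
\label{singular}
\end{equation}
where $b$ is smooth. Also $f=W\chi$ at $y=y_0$. Taking $\chi=1$, and then the difference of the two choices of $\chi$, we get smooth solutions of \eqref{singular} whose data have orders $m$ and $m+1$ at $\tilde x=0$.

The equation $l(l-1)=2m$ has at most one nonnegative integer root. So one of these two solutions has an order $d$ such that none of the nonnegative integers $d,d-2,\ldots$ is a root. For this solution we claim that $\partial_y^kf(\cdot,y_0)$ has leading term $C_k\tilde x^{d-2k}$ with $C_k\neq0$, for every $k$.

Assume this up to $k$. Smoothness gives $d-2k\geq0$. Differentiate \eqref{singular} $k$ times in $y$ and put $y=y_0$. The last two terms contribute $O(|\tilde x|^{d-2k-1})$. The first two give the leading coefficient
\[
C_{k+1}=\{(d-2k)(d-2k-1)-2m\}\,C_k\neq0.
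\]
This proves the claim. For $2k>d$ it contradicts the smoothness of $f$.
\end{proof}

\section{Propagation of regularity along the KP hierarchy}
Fix an $\iota$-invariant divisor $\dd$ and an integer $N$. Let $\mathcal A$ be the algebra of holomorphic germs along the support of $\dd$, modulo those that vanish on $\dd$. It acts on its dual space $E(\dd)$ by $(bc)(f)=c(bf)$. Let $\Gamma$ be the identity component of the group of real units of $\mathcal A$. The connected abelian group $J=\R^g\times\Gamma$ acts continuously on the compact space
\[
\mathcal G=(\R^g/2\Z^g)\times\{V\subset E(\dd)\mid\bar V=V,\ \dim V=N\}
\]
by $(D',b)\cdot(D,V)=(D+D',bV)$. By \eqref{shift}, translation of the times by $\bm t$ is the action of
\[
j(\bm t)=\bigl(v(\bm t),e^{\xi(\bm t;\cdot)}\bigr)\in J.
\]
Let $Z\subset\mathcal G$ be the closed set on which $W_{V,D}(\bm0)=0$, and put
\[
\mathcal R=\{p\in\mathcal G\mid j(x,y,0,\ldots)\,p\notin Z\text{ for all }(x,y)\in\R^2\}.
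\]
This is the set of data whose solution is non-singular at $t_3=t_4=\cdots=0$.

\begin{thm}
\label{thm:propagation}
The set $\mathcal R$ is compact and $J$-invariant.
\end{thm}
\begin{proof}
Let $(D_n,V_n)\in\mathcal R$ converge to $(D,V)$, and choose convergent real bases. By Theorem \ref{thm:Hurwitz}, $W_{V,D}$ has no zero of finite order in the $xy$-plane. By Corollary \ref{cor:indep}, it has no other zero. So $\mathcal R$ is closed, and hence compact.

Since $\mathcal R$ is disjoint from the closed set $Z$, there is a neighbourhood $U$ of the identity in $J$ with $U\mathcal R\cap Z=\emptyset$. For $j'\in U$ and $p\in\mathcal R$, commutativity gives
\[
j(x,y,0,\ldots)\,j'p=j'\,j(x,y,0,\ldots)\,p\in U\mathcal R.
\]
Hence $j'p\in\mathcal R$. Every element of the connected group $J$ is a product of elements of $U$, and the theorem follows.
\end{proof}

\begin{cor}
\label{cor:alltimes}
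Suppose that $u_{V,D}$ is non-singular in the $xy$-plane for one value of $(t_3,t_4,\ldots)$. Then $(D',V)\in\mathcal R$ for every $D'$, and $u_{V,D'}$ is non-singular for all $\bm t$. This solution and each of its derivatives have bounds that depend only on $(X,P_\infty,z)$ and $\dd$.
\end{cor}
\begin{proof}
The $J$-orbit of $(D,V)$ meets $\mathcal R$, so it lies in $\mathcal R$. The value at $\bm t$ of any derivative of $u_{V,D'}$ is the value at $j(\bm t)(D',V)$ of a continuous function on $\mathcal G\setminus Z$. That function is bounded on the compact set $\mathcal R$.
\end{proof}

\section{Classification of non-singular solutions}
The $\mathcal A$-submodules of $E(\dd)$ are the spaces $E(\ee)$ with $\ee\leq\dd$. For a real subspace $V$, let $\dd^-$ be the largest divisor and $\dd^+$ the smallest divisor such that
\[
E(\dd^-)\subset V\subset E(\dd^+).
\]
Both are $\iota$-invariant. By \eqref{Fay}, the Darboux transformation by $E(\dd^-)$ only replaces $D$ by $D-\alpha(\dd^-)$. The solitons are carried by $\dd^+-\dd^-$. We first exclude complex and multiple points from this divisor.

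\begin{lemma}
\label{lemma:simple}
If $(D,V)\in\mathcal R$, then $\dd^+-\dd^-$ is a sum of distinct real points.
\end{lemma}
\begin{proof}
Let $P$ have multiplicity $\mu\geq1$ in $\dd^+-\dd^-$, and let $s$ be a local coordinate centred at $P$, real if $P$ is real. Let $b\in\mathcal A$ equal $s^{\mu-1}$ near $P$ and $0$ near the other points. It acts on $E(\dd^+)/E(\dd^-)$ with rank one:
\[
bc\equiv\ell(c)\,e\pmod{E(\dd^-)}.
\]
Here $e$ spans $E(\dd^-+P)$ modulo $E(\dd^-)$, and $\ell$ is a linear form on $E(\dd^+)$ with kernel $E(\dd^+-P)$. We have $\ell(e)=1$ if $\mu=1$, and $\ell(e)=0$ otherwise. By the definition of $\dd^\pm$, we have $e\notin V$ and $\ell|_V\neq0$.

For $x\in\R$, let $\Lambda_x(c)=(\varphi_c,\ldots,\varphi_c^{(N-1)})$, evaluated at $\bm t=(x,0,0,\ldots)$. As $W_{V,D}\neq0$, there is a unique $c_x\in V$ with $\Lambda_x(c_x)=\Lambda_x(e)$. It depends continuously on $x$.

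Suppose that $P$ is not real. Call $\varepsilon\in\C$ admissible if $1+\varepsilon\ell(e)\neq0$. The admissible values form a connected set containing $0$, and for them $b_\varepsilon=1+\varepsilon b+\bar\varepsilon\bar b$ lies in $\Gamma$. The space $b_\varepsilon V$ is the image of $V$ under the real map
\[
c\mapsto c+\varepsilon\,\ell(c)\,e+\bar\varepsilon\,\overline{\ell(\bar c)}\,\bar e,
\]
because both spaces contain $E(\dd^-)$ and they agree modulo it. After applying $\Lambda_x$, we may replace $e,\bar e$ by $c_x,\bar c_x$. The map then becomes a perturbation of the identity of $V$ of rank at most two. Taking its determinant gives
\begin{equation}
\frac{W_{b_\varepsilon V,D}}{W_{V,D}}(x,0,\ldots)
=|1+\varepsilon\ell(c_x)|^2-|\varepsilon\ell(\bar c_x)|^2.
\label{ratio}
\end{equation}
By Theorem \ref{thm:propagation}, this is non-zero for all admissible $\varepsilon$, and hence positive. If $\ell(c_x)\notin\{0,\ell(e)\}$, then $\varepsilon=-1/\ell(c_x)$ is admissible and makes \eqref{ratio} nonpositive. Therefore
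\begin{equation}
\ell(c_x)\in\{0,\ell(e)\}\quad\text{for all }x.
\label{alternative}
\end{equation}
Suppose instead that $P$ is real and $\mu\geq2$. Then $e$, $\ell$ and $c_x$ can be taken real, and $1+\varepsilon b\in\Gamma$ for all real $\varepsilon$. The ratio of Wronskians is now $1+\varepsilon\ell(c_x)$, so \eqref{alternative} holds again.

In either case $\ell(c_x)$ is constant by continuity. Put $V'=(V\cap\ker\ell)\oplus\C e$ if this constant is $0$, and $V'=(V\oplus\C e)\cap\ker\ell$ otherwise. Then $\dim V'=N$. For every $x$, the non-zero vector $e-c_x$ lies in $V'\cap\ker\Lambda_x$. So the Wronskian of $V'$ vanishes identically in $x$, contrary to Corollary \ref{cor:indep}.
\end{proof}

Suppose now that $\dd^+-\dd^-=P_1+\cdots+P_M$ with distinct real points, listed in the standard order. In the standard basis, $V/E(\dd^-)$ is the row space of a real matrix $A$ of full row rank, with columns $A_1,\ldots,A_M$. Let $\mathcal B$ be the family of sets $I\subset\{1,\ldots,M\}$ that index a basis of the column space. The non-zero Pl\"ucker coordinates $\Delta_I$ of $V$ correspond to the divisors $\ee_I=\dd^-+\sum_{i\in I}P_i$ with $I\in\mathcal B$. The Cauchy--Binet formula gives
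\begin{equation}
W_{V,D}=\sum_{I\in\mathcal B}\Delta_IW_{\ee_I,D}.
\label{CB}
\end{equation}

\begin{thm}[Regularity criterion]
\label{thm:main}
Let $V\subset E(\dd)$ be a real subspace and let $D\in\R^g$. Denote by $V_a$ the space of elements of $V$ supported on $X_a$, and by $\mathfrak c$ the non-real part of $\dd^-$. The following are equivalent.
\begin{enumerate}
\item[(a)] $u_{V,D}$ is non-singular in the $xy$-plane for one value of $(t_3,t_4,\ldots)$.
\item[(b)] $u_{V,D'}$ is non-singular and bounded for all $\bm t$ and all $D'\in\R^g$.
\item[(c)] The following three conditions hold:
\begin{enumerate}
\item[(i)] $\dd^+-\dd^-$ is a sum of distinct real points;
\item[(ii)] $V=E(\mathfrak c)\oplus V_0\oplus\cdots\oplus V_g$, and every $V_a$ is totally nonnegative;
\item[(iii)] $\dim V_1,\ldots,\dim V_g$ are even.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (a) and (b) are equivalent by Corollary \ref{cor:alltimes}. Assume (c). Every $\ee_I$ has non-real part $\mathfrak c$ and degree $\dim V_a$ on $X_a$. Each $\Delta_I$ is a product of Pl\"ucker coordinates of the $V_a$, so the $\Delta_I$ have a common sign. By Lemma \ref{lemma:sign}(2), the terms of \eqref{CB} have no zeros and have a common sign. This gives (a).

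Assume (a). Then $(D',V)\in\mathcal R$ for all $D'$, and (i) is Lemma \ref{lemma:simple}. We now isolate one term of \eqref{CB}, as one does with the higher times on the zero background. Fix $I\in\mathcal B$. For $T\geq1$, let $b_T\in\Gamma$ equal $T$ near the points $P_i$ $(i\in I)$ and $1$ near the others. In a suitable basis of $b_TV$,
\[
W_{b_TV,D'}=\sum_{I'\in\mathcal B}T^{-|I\setminus I'|}\Delta_{I'}W_{\ee_{I'},D'},
\]
and $b_TV\to E(\ee_I)$ as $T\to\infty$. By Theorem \ref{thm:propagation}, neither this function nor its limit $\Delta_IW_{\ee_I,D'}$ has a zero, for any $D'$. It follows that $\Delta_IW_{\ee_I,D}$ has the sign of $W_{V,D}$. It also follows, by Lemma \ref{lemma:sign}(1), that $\ee_I$ has even degree on each finite oval.

Any two members of $\mathcal B$ are joined within $\mathcal B$ by a chain of exchanges of one element. An exchange between different ovals would change the parity on a finite oval. Hence the number $r_a$ of elements of $I$ on $X_a$ does not depend on $I\in\mathcal B$. The columns of $A$ on $X_a$ then have rank $r_a$, and $\sum_ar_a=\operatorname{rank}A$. So the row space of $A$ is the direct sum of its projections to the ovals. This gives the decomposition in (ii), and also (iii).

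By Lemma \ref{lemma:sign}(2), the $W_{\ee_I,D}$ now have a common sign, so the $\Delta_I$ do too. Varying $I$ on one oval at a time shows that each $V_a$ is totally nonnegative.
\end{proof}

The case $g=0$ answers the fixed-time question of \cite{BPPP2} and strengthens \cite[Theorem 12.1]{KW}.

\begin{cor}[Zero background]
Let $\lambda_1<\cdots<\lambda_M$, let $A=(a_{ij})$ be a real $N\times M$ matrix of rank $N$, and put $\varphi_i=\sum_ja_{ij}e^{\lambda_jx+\lambda_j^2y+\lambda_j^3t}$. If two maximal minors of $A$ have opposite signs, then $\Wr(\varphi_1,\ldots,\varphi_N)$ has a real zero $(x,y)$ for every $t\in\R$.
\end{cor}

\section{Web-like patterns and the elliptic case}
\label{sec:web}
Let $V$ satisfy the conditions of Theorem \ref{thm:main}, and fix $t_3,t_4,\ldots$. For a real point $P$, put $\bm p(P)=(\re\Omega_1(P),\re\Omega_2(P))$, and write $\bm p_i=\bm p(P_i)$. By \eqref{We} and \eqref{CB},
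\begin{equation}
u_{V,D}=\partial_x^2\log\Bigl(e^Q\sum_{I\in\mathcal B}
C_I\,\theta\bigl(w-\re\alpha(\ee_I)\bigr)\,e^{\sum_{i\in I}\bm p_i\cdot(x,y)}\Bigr),
\qquad C_I>0.
\label{positive}
\end{equation}
On the zero background the $\bm p_i$ lie on a parabola. The usual count of zeros of a real differential on an M-curve shows that each oval gives a convex curve. For $g=1$ and the oval $X_0$, this is \cite[Lemma 2.5]{HHLZ}.

\begin{lemma}
\label{lemma:convex}
Let $\bm\nu\in\R^2$ be non-zero. On each oval, with $P_\infty$ omitted, $\bm\nu\cdot\bm p$ takes each value at most twice. If it takes a value at two points, then it is larger on one of the open arcs between them and smaller on the other.
\end{lemma}
\begin{proof}
The differential $\bm\nu\cdot(d\Omega_1,d\Omega_2)$ has one pole, of order at most $3$, so it has at most $2g+1$ zeros. Along the ovals it equals $d(\bm\nu\cdot\bm p)$. Hence it has a positive even number of zeros on each finite oval, counted with multiplicity. It therefore has exactly two on each finite oval and at most one on $X_0\setminus\{P_\infty\}$. Both assertions follow.
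\end{proof}
Thus $\bm p$ is injective on each oval, and a chord strictly separates the images of the two arcs it cuts off.

By the definition of $\dd^\pm$ and by (ii), each column $A_i$ is non-zero and lies in the span of the other columns on its oval. Order the indices on each oval cyclically. Let $\pi(i)$ be the first index $j$ after $i$ such that
\[
A_i\in\operatorname{span}\{A_l\mid l\in(i,j\,]\}.
\]
On each oval, $\pi$ is the permutation that Postnikov \cite{Postnikov} attaches to the block, and it has no fixed points. Let $\bm\nu_i$ be the unit normal to the chord $\bm p_i\bm p_{\pi(i)}$ that points towards the image of the arc from $P_i$ to $P_{\pi(i)}$.

\begin{thm}[Unbounded line-solitons]
Let $\bm\nu$ be a unit vector. The pairs $\{i,\pi(i)\}$ with $\bm\nu_i=\bm\nu$ are disjoint. There is a set $I_0$, disjoint from these pairs, with the following property. Let $\mathcal B(\bm\nu)$ consist of the sets formed from $I_0$ and one element of each pair. Then $\mathcal B(\bm\nu)\subset\mathcal B$. If $u_{\bm\nu}$ denotes \eqref{positive} with $\mathcal B$ replaced by $\mathcal B(\bm\nu)$, then
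\[
(u_{V,D}-u_{\bm\nu})\bigl(T\bm\nu+(x,y)\bigr)\to0\qquad(T\to+\infty)
\]
exponentially, and locally uniformly in $(x,y)$.
\end{thm}
\begin{proof}
The theta factors in \eqref{positive} have a positive lower bound and are bounded together with their derivatives. So it suffices to show that the sets $I\in\mathcal B$ that maximize $\sum_{i\in I}\bm\nu\cdot\bm p_i$ form a family of the stated kind. By (ii), we may treat each oval separately.

Give $A_i$ the weight $\bm\nu\cdot\bm p_i$. By the greedy algorithm, a basis has maximal weight exactly when, for each weight, its columns of that weight form a basis of the span of all columns of that weight, modulo the heavier columns. By Lemma \ref{lemma:convex}, at most two columns share a weight. A single column leaves no choice.

If two columns share a weight, name them $i,j$ so that the heavier columns are those in the cyclic interval $(i,j)$. There is a choice exactly when $A_i$ and $A_j$ are non-zero and proportional modulo these heavier columns. In that case either one may be taken. This happens exactly when $j=\pi(i)$ and $\bm\nu=\bm\nu_i$.
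\end{proof}

Hence there are exactly $M$ unbounded line-solitons $[i,\pi(i)]$, counted with multiplicity, and they leave in the directions $\bm\nu_i$. None of them joins two different ovals. Across $[i,\pi(i)]$ the phase of the background jumps by $\pm\re(\alpha(P_i)-\alpha(P_{\pi(i)}))$. In every other direction the solution tends to a background wave $u_{D'}$.

\medskip
We finally return to the elliptic background. Take $X=\C/(2\omega_1\Z+2\omega_2\Z)$ with $\iota(k)=\bar k$, $P_\infty=0$, $z=-k$ and $D=1/2$. Then
\[
\alpha=-\frac{k}{2\omega_1},\qquad
\Omega_1=\frac{\zeta(\omega_1)}{\omega_1}k-\zeta(k),\qquad
\Omega_2=\wp(k),\qquad\Omega_3=\frac12\wp'(k).
\]
The function $\hat\sigma(x)$ is a constant multiple of $e^{\zeta(\omega_1)x^2/2\omega_1}\theta(w)$, and $u_D=-\wp(x+\omega_2)$. The oval $X_0$ carries the functions \eqref{Psi0}. The finite oval $k=l+\omega_2$ $(l\in\R)$ carries
\[
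\Psi^{(1)}(l)=\frac{\sigma(x+l)}{\hat\sigma(x)}
e^{-\{\zeta(l+\omega_2)-\zeta(\omega_2)\}x+\wp(l+\omega_2)y+\frac12\wp'(l+\omega_2)t}.
\]
For the KdV equation, the two ovals give bright and dark solitons respectively (see \cite{BJT}). Each $\Psi^{(a)}$ differs from $\Psi_D$ by a real non-zero factor that is independent of $(x,y,t)$ and continuous along the arc. This factor has constant sign, so Theorem \ref{thm:main} takes the following form.

\begin{cor}[Elliptic background]
Let $-2\omega_1<k_1<\cdots<k_{M_0}<0$ and $l_1<\cdots<l_{M_1}<l_1+2\omega_1$. For a real $N\times(M_0+M_1)$ matrix $A=(a_{ij})$ of rank $N$, put
\[
\varphi_i=\sum_{j=1}^{M_0}a_{ij}\Psi^{(0)}(k_j)+\sum_{j=1}^{M_1}a_{i,M_0+j}\Psi^{(1)}(l_j),
\qquad
u=-\wp(x+\omega_2)+\partial_x^2\log\Wr(\varphi_1,\ldots,\varphi_N).
\]
Suppose that $A$ is row equivalent to
\[
\begin{bmatrix}A^{(0)}&0\\0&A^{(1)}\end{bmatrix},
\]
where $A^{(a)}$ has $M_a$ columns and nonnegative maximal minors, and $A^{(1)}$ has an even number of rows (a block may have no rows). Then $u$ is smooth and bounded on $\R^3$. For every other $A$, the solution $u$ is singular at every time $t$.
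\end{cor}
For $M_1=0$ this decides the regularity of the solutions \eqref{KakeiSol} of \cite{Kakei}: the sufficient condition of \cite{HHLZ} is also necessary, even at a single time.

\end{document}
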